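\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{example}{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Alternating extensions of $\Q$ with two or three ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal ramification conjecture predicts that each alternating
group $A_n$ is the Galois group of an extension of~$\Q$ with a single
ramified prime.  We prove, unconditionally, that two finite primes
suffice for all $n\equiv0,1\pmod8$, and that three suffice for all
$n\not\equiv3\pmod4$.  For $n\equiv3\pmod4$ we obtain three or four
primes whenever $n=q_1+2q_2$ with $q_1,q_2$ distinct primes.

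The local part of the proof finds unramified $p$-adic fibres in two
explicit families of covers of the line.  The global part rests on
prime values of a binary quadratic form with one prime argument, and
on polynomial patterns in the primes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of primes which must ramify in a Galois
extension of~$\Q$ with group~$A_n$.  We begin with the local problem of
finding unramified fibres of certain $A_n$-covers of the line
over~$\Q_p$, and then pass to rational fibres which are unramified at
nearly all primes at once.

For a finite group~$G$, let $r(G)$ be the least number of finite primes
ramified in a Galois extension of~$\Q$ with group~$G$.  The word
``prime'' will always mean a finite prime.  Minkowski's theorem gives
$r(G)\ge1$ for $G\ne1$, and the conjecture of Boston and
Markin~\cite{BM} implies that $r(A_n)=1$ for all $n\ge3$.  Our results
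for alternating groups, proved in Section~\ref{sec:global}, are as
follows.

\begin{thm}\label{thm:main}
Let $n\ge5$.  There are infinitely many Galois extensions of~$\Q$ with
group~$A_n$ in which the number of ramified primes is at most
\begin{itemize}
\item two, if $n\equiv0,1\pmod8$;
\item three, if $n\equiv2,4,5,6\pmod8$;
\item three, if $n\equiv7\pmod8$ and $n=q_1+2q_2$ with $q_1,q_2$
  distinct primes;
\item four, if $n\equiv3\pmod8$ and $n=q_1+2q_2$ with $q_1,q_2$
  distinct primes.
\end{itemize}
For $n\equiv0,1,2,6\pmod8$ the extensions may be taken to be tamely
ramified, and unramified at any given finite set of primes.
\end{thm}

Thus $r(A_n)\in\{1,2\}$ for $n\equiv0,1\pmod8$.  We do not prove the
conjecture itself: our best bound exceeds the predicted value by one,
and we impose no condition at the infinite place, which Boston and
Markin also count.  The additive hypothesis in the last two cases is
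expected to hold always (this is essentially Lemoine's conjecture).
As with Goldbach's problem, it is known outside a set of density zero.

In Section~\ref{sec:local} we construct the covers and bound their sets
of \emph{fixed primes}, those~$p$ at which every $p$-adic fibre is
ramified.  In Section~\ref{sec:general} we prove the following
local-to-global statement, which applies to any finite group.

\begin{thm}\label{thm:general}
Let $G\ne1$, and let $\pi$ be a $G$-cover of~$\PP^1$ over~$\Q$.  Suppose
that its branch locus is contained in a set~$B$ which consists of either
\begin{enumerate}
\item one rational point and one closed point of degree~$2$, in which
  case put $\nu=2$; or
\item $\nu+1$ rational points, where $\nu\ge1$.
\end{enumerate}
Then the rational fibres of~$\pi$ give infinitely many extensions
of~$\Q$ with group~$G$ which are ramified only at the fixed primes
of~$\pi$ and at no more than $\nu$ other primes.  These other primes
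may be required to lie outside any given finite set.
\end{thm}

\subsection{Related work}
Plans~\cite{Plans} observed that Schinzel's hypothesis implies
$r(S_n)=1$, and Jones and Roberts~\cite{JR} studied fields of small
degree with one ramified prime.  The work closest to ours is that of
Bary-Soroker and Schlank~\cite{BS}.  They bound the ramification of a
specialisation by the number of fixed (in their terms, universally
ramified) primes plus the number of prime factors of a value of the
form defining the branch locus.  Using the Green--Tao--Ziegler theorem,
they realise~$S_n$ with at most four ramified places, including the
infinite one.  We use their framework.  The Green--Tao--Ziegler theorem
costs one prime for each rational branch point, and
Theorem~\ref{thm:general}(2) saves one of these.  For~$A_n$ over~$\Q$
we know of no published bound independent of~$n$.  Much more is known
over rational function fields: see \cite{BEF} and~\cite{EP}.

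The three-point covers below go back to Hilbert (see
\cite[\S\S4.4--4.5]{Serre}).  Ramification in trinomial extensions with
square discriminant was analysed by Plans and Vila~\cite{PV}, where the
classes $0$ and~$1$ modulo~$8$ already play a special role.
Proposition~\ref{prop:three} is a variant of their analysis, with a
direct proof.  Its bound is not uniform for $n\equiv2\pmod4$, and there
we use a family with four branch points instead.  Removing ramification
at a branch point by means of perfect powers is a familiar device, used
for example by Darmon and Granville~\cite{DG}.

On the analytic side, we use the theorem of Fouvry and
Iwaniec~\cite{FI}, as extended to definite forms by Lam, Schindler and
Xiao~\cite{LSX} and to indefinite forms by Xiao~\cite{Xiao}.  We also
need a variant of the theorem of Tao and Ziegler~\cite{TZ} on
polynomial patterns, which we derive by the method of Matthiesen,
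Ter\"av\"ainen and Wang~\cite{MTW}.

\section{Local ramification}\label{sec:local}

\subsection{Covers and their fixed primes}

By a \emph{$G$-cover} we mean a Galois cover $\pi\colon Y\to\PP^1$
over~$\Q$ with group~$G$, where the curve~$Y$ is smooth, projective and
geometrically connected.  For a field $K\supseteq\Q$ and a point
$u\in\PP^1(K)$ which is not a branch point, let $K(\pi,u)$ be the
residue field of a point of~$Y_K$ above~$u$.  It is Galois over~$K$,
with group a subgroup of~$G$.

\begin{defn}
A prime~$p$ is \emph{fixed} for~$\pi$ if $\Q_p(\pi,u)/\Q_p$ is ramified
for every $u\in\PP^1(\Q_p)$ outside the branch locus.  The set of fixed
primes is denoted $\Fix(\pi)$.
\end{defn}

All our covers come from rational functions, in the following way.

\begin{lem}\label{lem:group}
Let $\phi\in\Q(X)$ have degree $n\ge3$, and suppose that the orders of
its zeros and poles have no common factor.  Suppose that $\phi$ has at
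least one critical value other than $0$ and~$\infty$, and that the
monodromy about each such value is a transposition.  Then the Galois
closure~$Y$ of the cover $t=\phi(X)$ is geometrically connected, with
group~$S_n$.  If $C=Y/A_n$, then $Y\to C$ is unramified away from the
points above $t=0$ and $t=\infty$.
\end{lem}
\begin{proof}
Suppose that the geometric monodromy group preserves a partition into
$d$ blocks of size greater than~$1$.  A transposition cannot move such
a block, so the cover of degree~$d$ defined by the blocks is branched
only over $0$ and~$\infty$.  It is therefore given by $t=y^d$.  Hence
$d$ divides the order of each zero and pole of~$\phi$, and $d=1$.  The
group is thus primitive and contains a transposition, so it is~$S_n$.
The last statement holds because a group generated by a transposition
meets~$A_n$ trivially.
\end{proof}

The curve~$C$ is the double cover of the $t$-line obtained by
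extracting a square root of the discriminant.  When $C\cong\PP^1$
over~$\Q$, the map $\pi\colon Y\to C$ is an $A_n$-cover.  Call
$t\in\Q_p^\times$ \emph{good} if the fibre $\phi^{-1}(t)$ is \'etale,
has square discriminant, and splits over an unramified extension
of~$\Q_p$.  A good~$t$ lifts to a point $u\in C(\Q_p)$, and
$\Q_p(\pi,u)$ is the splitting field of $\phi^{-1}(t)$.  So \emph{a
prime which has a good~$t$ is not fixed}.

\begin{lem}\label{lem:cusp}
Suppose that the zeros $x_1,\dots,x_h$ of~$\phi$ lie in $\PP^1(\Q_p)$,
and that $\phi=c_i\xi_i^{e_i}(1+O(\xi_i))$, where $c_i\in\Q_p^\times$
and $\xi_i\in\Q_p(X)$ is a local parameter at~$x_i$.  Then for all
sufficiently small $t\in\Q_p^\times$ the algebra of the fibre
$\phi^{-1}(t)$ is
\[
 \prod_{i=1}^h\Q_p[Z]/(Z^{e_i}-t/c_i).
\]
\end{lem}
\begin{proof}
The series $Z_i=\xi_i(1+O(\xi_i))^{1/e_i}$ and its compositional
inverse have coefficients in~$\Q_p$ and positive radii of convergence,
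even if $p\mid e_i$.  So $Z_i$ is an analytic coordinate near~$x_i$,
defined over~$\Q_p$, in which $\phi=c_iZ_i^{e_i}$.  For small~$t$ this
gives $e_i$ points of the fibre near~$x_i$, compatibly with the Galois
action.  As $\sum e_i=\deg\phi$, there are no others.
\end{proof}

For odd $m>0$, write $m^*=(-1)^{(m-1)/2}m$.

\subsection{Covers with three branch points}

Let $n=a+b\ge3$ with $a,b$ positive and coprime, and take
$\phi=X^a(X-1)^b$.  Apart from $0$, $1$ and~$\infty$, its only critical
point is the simple one at $a/n$.  The value there is $A/n^n$, where
$A=(-1)^ba^ab^b$.  So Lemma~\ref{lem:group} applies.

For $c,e\ne0$, the fibre over $t=e/c^n$ is defined, after
rescaling~$X$, by the monic polynomial $X^a(X-c)^b-e$.  Evaluating this
at its critical points shows that its discriminant is
\begin{equation}\label{eqn:disc}
 D(c,e)=\epsilon\,(-e)^{n-2}(Ac^n-n^ne),\qquad \epsilon=(-1)^{n(n-1)/2}.
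\end{equation}
Hence $C$ is branched over exactly two values of~$t$.  One is $A/n^n$,
and the other is~$\infty$ for even~$n$ and $0$ for odd~$n$.  Both are
rational, so $C\cong\PP^1$, and we obtain an $A_n$-cover~$\pi_{a,b}$.
The points of~$C$ above $\{0,\infty\}$ are either three rational
points, or one rational point and one closed point of degree~$2$.

\begin{prop}\label{prop:three}
The fixed primes of these covers satisfy the following.
\begin{enumerate}
\item If $n$ is even and $p\in\Fix(\pi_{1,n-1})$, then $p\mid n$ and
  $(n-1)^*$ is not a square in~$\Q_p$.
\item If $n$ is odd and $p\in\Fix(\pi_{a,b})$, then $p\mid ab$ and
  $n^*$ is not a square in~$\Q_p$.
\item If $n$ is odd and $a\equiv2\pmod4$, then
  $2\notin\Fix(\pi_{a,b})$.
\end{enumerate}
\end{prop}
\begin{proof}
If $c,e\in\Z_p$ are non-zero and $D(c,e)$ is the square of a unit, then
$e/c^n$ is good.  The square class of a unit is determined modulo~$p$
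for odd~$p$, and modulo~$8$ for $p=2$.  Congruences in this proof are
to that modulus.

(1) Here
\[
 D(c,e)=-\epsilon e^{n-2}\bigl((n-1)^{n-1}c^n+n^ne\bigr),
 \qquad -\epsilon(n-1)=(n-1)^*.
\]
If $p\nmid n$ then $D(p,-\epsilon)\equiv n^n$, a unit square.  If
$p\mid n$ then $D(1,1)\equiv(n-1)^*(n-1)^{n-2}$, which is a unit square
provided that $(n-1)^*$ is a square.

(2) Here $D(c,e)=\epsilon e^{n-2}(n^ne-Ac^n)$ and $\epsilon n=n^*$.  If
$p\mid n$, then $p$ is odd, $p\nmid A$, and
$D(1,-\epsilon A)\equiv A^{n-1}$ is a unit square.  If $p\nmid n$ and
$n^*$ is a square in~$\Q_p$, then so is the unit
$D(p,1)\equiv n^*n^{n-1}$.

There remains the case where $p\nmid abn$ and $n^*$ is not a square.
Then $p$ is odd, since $ab$ is even.  Put $e_0=A/n^n\in\Z_p^\times$, so
that
\[
 D(1,e)=n^*\,e(e-e_0)\cdot n^{n-1}e^{n-3}.
\]
The Legendre symbols of $e(e-e_0)$, for $e$ modulo~$p$, add up to~$-1$.
So one of them equals~$-1$, and for this~$e$ the discriminant is a unit
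square.

(3) Now $b$ is odd.  Take $t=-\eta^{a/2}2^{abj}$ with $\eta\in\{1,5\}$
and $j$ large.  By Lemma~\ref{lem:cusp} the fibre is defined by
$Z^a=-t$ and $Z^b=t$.  The first equation splits over
$\Q_2(\sqrt\eta,\mu_{a/2})$.  The second, after scaling, extracts a
root of odd order of a unit.  So both fibres are unramified, and their
discriminants lie in the square classes of $1$ or~$5$.  For large~$j$
the class of $D(1,t)$ is that of $-\epsilon At$, and it changes
with~$\eta$ because $a/2$ is odd.  Hence one of the two values of~$t$
is good.
\end{proof}

\subsection{Covers with four branch points}

\begin{prop}\label{prop:four}
For every $n\ge6$ with $n\equiv2\pmod4$ there is an $A_n$-cover which
has no fixed primes, and whose branch locus is contained in a set of
four rational points.
\end{prop}
\begin{proof}
Write $n=2a$, so that $a\ge3$ is odd.  Put $s=-2^{2aj}$ with $j$ large.
Then $s$ is an $a$th power and $-s$ is a square.  Take
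\[
 \phi=\frac{(X-1)^a(X-s)^a}{X^2}.
\]
Its zeros have orders $a,a$ and its poles have orders $2,n-2$.  Its
remaining critical points are the roots of
\[
 (2a-2)X^2-(a-2)(1+s)X-2s,
\]
none of which is $0$, $1$ or~$s$.  This quadratic has positive
coefficients, and its discriminant $(a-2)^2(1+s)^2+16(a-1)s$ is
positive for large~$j$.  So its roots satisfy $z_1<z_2<0$.  Between
them $\phi$ has no pole, and $\phi'$ does not change sign, because its
only possible zero there is~$s$, which has even order $a-1$.  Hence
$\phi(z_1)\ne\phi(z_2)$, and Lemma~\ref{lem:group} applies.

Let $D(t)$ be the discriminant of the monic polynomial
$(X-1)^a(X-s)^a-tX^2$.  The quotient of $\Q[t,X]$ by this polynomial is
the normal ring $\Q[X,X^{-1}]$.  So the order of~$D$ at any point is the
sum of $e-1$ over the ramification indices~$e$ above it.  Therefore
\[
 D(t)=t^{n-2}Q(t),
\]
where $Q$ is a quadratic with the distinct non-zero roots
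$\phi(z_1),\phi(z_2)$, and $C$ is the conic $w^2=Q(t)$.

Let $p$ be any prime.  Lemma~\ref{lem:cusp}, applied to $\phi$ and
to~$1/\phi$, shows that the fibre over $t\in\Q_p^\times$ is defined by
\begin{align}
 Z^a&=t/(1-s)^a, & Z^a&=ts^2/(s-1)^a && \text{for $t$ small};\label{eqn:small}\\
 Z^2&=s^a/t, & Z^{n-2}&=1/t && \text{for $t$ large}.\label{eqn:large}
\end{align}
Modulo squares, the discriminant of $Z^e-c$ is $e^*$ for odd~$e$, is
$c$ for $e=2$, and is $-c$ for $4\mid e$.  So $D(t)$ lies in the class
of $(a^*)^2$ in case~\eqref{eqn:small} and of~$-s$ in
case~\eqref{eqn:large}.  In both cases it is a square.

It follows that the constant and leading coefficients of~$Q$ are
squares in every~$\Q_p$, and hence in~$\Q$.  Thus the four points
of~$C$ above $t=0,\infty$ are rational, and in particular
$C\cong\PP^1$.

Finally we find a good~$t$ for each~$p$.  If $p\nmid a$, take $t$ to be
a small $a$th power.  Then \eqref{eqn:small} splits over the unramified
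field $\Q_p(\mu_a)$.  If $p\mid a$, then $p\nmid 2(n-2)$, and we take
$t$ to be a large $(n-2)$th power.  Then \eqref{eqn:large} splits over
the unramified field $\Q_p(\sqrt{-1},\mu_{n-2})$.
\end{proof}

\section{General results: from local to global ramification}
\label{sec:general}

Here we prove Theorem~\ref{thm:general}.  Choose the coordinate~$u$ so
that $\infty\in B$.  Let $\mathcal G\subset\Q[u]$ be the set of monic
minimal polynomials of the other points of~$B$, and put $k=|G|$.  We
need three standard facts.

\begin{itemize}
\item[(K)] (Krasner's lemma.)  The extension $\Q_p(\pi,u)/\Q_p$ is a
  locally constant function of $u\in\PP^1(\Q_p)\setminus B$.
\item[(I)] (Specialisation of inertia; see \cite[Proposition~4.2]{Beck}
  and~\cite[\S2]{Leg}.)  There is a finite set of primes~$S_0$ with the
  following property.  If $u\in\Q\setminus B$, and $p\notin S_0$
  ramifies in $\Q(\pi,u)$, then either $v_p(g(u))>0$ for some
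  $g\in\mathcal G$, or $v_p(u)$ is negative and not divisible by~$k$.
\item[(H)] (Hilbert irreducibility; see \cite[\S\S3.2--3.4]{Serre}.)
  For each number field~$L$, the set of $u\in\Q\setminus B$ with
  $[L(\pi,u):L]<k$ is thin, and so has $O_L(H)$ elements of height at
  most~$H$.
\end{itemize}

Call a set of rational numbers \emph{large} if the number of its
elements of height at most~$H$ is not $O(H)$.  By~(H), a large set
contains points~$u$ for which $\Q(\pi,u)$ has group~$G$ and is linearly
disjoint from any given number field.  It therefore gives infinitely
many fields with group~$G$.  So it suffices to find a large set of
points~$u$ whose fibres have the required ramification.

\subsection{Conditions at finitely many primes}

Let $S$ be a finite set of primes which contains~$S_0$, the primes
$p\le2\nu$, the primes dividing denominators of coefficients of the
$g\in\mathcal G$, and the primes to be avoided.  Let $\Z_S$ be the ring
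of $S$-integers.

\begin{lem}\label{lem:forms}
There are $u_0\in\Z_S$, an integer $M>0$, and positive rationals~$c_g$
such that the binary forms
\[
 F_g(x,y)=c_g\,x^{\deg g}g(u_0+My/x)\qquad(g\in\mathcal G)
\]
have the following properties.
\begin{enumerate}
\item Their coefficients are integers.  The coefficient $F_g(1,0)$ is
  prime to~$S$, and all the others are divisible by every prime
  of~$S$.  The coefficient $F_g(0,1)$ is positive and has no prime
  factor outside~$S$.
\item Let $x,y$ be coprime integers, with $x>0$ prime to~$S$, and put
  $u=u_0+My/x$.  Then $u\notin B$.  If $p\notin\Fix(\pi)$ ramifies in
  $\Q(\pi,u)$, then $p\notin S$, and either $p\mid F_g(x,y)$ for
  some~$g$ or $k\nmid v_p(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $p\in S$ choose a non-empty open set
$U_p\subseteq\Q_p\setminus B$.  By~(K) we may arrange that the fibres
over~$U_p$ are unramified whenever $p$ is not fixed.  As $\Z_S$ is
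dense in $\prod_{p\in S}\Q_p$, some $u_0\in\Z_S$ lies in all the~$U_p$.
Choose a positive unit $c_g$ of~$\Z_S$ such that $c_gg(u_0)$ is an
integer prime to~$S$.

Let $M$ be a sufficiently high power of $\prod_{p\in S}p$.  The Taylor
coefficients of~$g$ at~$u_0$ lie in~$\Z_S$, and the last one is~$1$,
so (1) holds.  We also have $u_0+M\Z_p\subseteq U_p$ for all $p\in S$,
which shows that $u\notin B$ and settles (2) for these primes.

Now let $p\notin S$.  If $p\nmid x$, then $v_p(u)\ge0$ and
$v_p(g(u))=v_p(F_g(x,y))$.  If $p\mid x$, then $v_p(u)=-v_p(x)$ and
$v_p(g(u))<0$.  In both cases (2) follows from~(I).
\end{proof}

\subsection{Conditions at all primes I: a quadratic branch point}

We use the following consequence of the asymptotic formulas in
\cite[Theorem~1.3]{Xiao}; for definite forms it is due to~\cite{LSX}.
As usual, $\Lambda$ is the von Mangoldt function.

\begin{thm}\label{thm:xiao}
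Let $f\in\Z[m,\ell]$ be a primitive irreducible quadratic form, either
positive definite or indefinite, with $f(m,1)\not\equiv m(m+1)\pmod2$.
Then for large~$X$,
\[
 \sum_{\substack{m\in\Z,\ \ell\ge1\\ 0<f(m,\ell)\le X}}
 \Lambda(\ell)\Lambda(f(m,\ell))\gg_f X,
\]
where in the indefinite case the sum is restricted to $\ell\le X^{1/2}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Here $\mathcal G$ consists of one irreducible quadratic~$g$.  By
Lemma~\ref{lem:forms}(1), the form $f(m,\ell)=F_g(\ell,m)$ is primitive
and irreducible, with $f(1,0)>0$ and $f(m,1)\equiv1\pmod2$.  So there
are $\gg X/(\log X)^2$ pairs $(x,y)$ with $x,|y|\ll X^{1/2}$ for which
both $x$ and $F_g(x,y)$ are prime powers.

Only $O(X^{1/2}\log X)$ of these pairs have $x$ divisible by a prime
of~$S$.  The same bound holds for the pairs with $\gcd(x,y)>1$, since
$F_g(x,y)$ must then be a power of the prime dividing~$x$.  The
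remaining pairs give $\gg X/(\log X)^2$ distinct points $u_0+My/x$ of
height $O(X^{1/2})$.  As $X$ varies these form a large set.  By
Lemma~\ref{lem:forms}(2), each of their fibres has at most two ramified
primes which are not fixed, and these lie outside~$S$.
\end{proof}

\subsection{Conditions at all primes II: rational branch points}

Now the~$F_g$ are linear forms $\alpha_ix+M_iy$ for $1\le i\le\nu$,
with the ratios $\alpha_i/M_i$ distinct and non-zero.  We take $x$ to
be a $k$th power, so that no prime ramifies on account of the branch
point~$\infty$.  Put $M_0=\prod M_i$ and $x=(1+M_0m)^k$, which is prime
to~$S$.  The forms become
\[
 L_i(y,m)=M_i(y+P_i(m))+\alpha_i,\qquad
 P_i(m)=\frac{\alpha_i}{M_i}\bigl((1+M_0m)^k-1\bigr)\in\Z[m].
\]
The $P_i$ all have degree~$k$, and their leading coefficients are
distinct.  Fix $C_1$ so large that $L_i(y,m)\ge1$ whenever
$1\le m\le N$ and $y\in I_N=(C_1N^k,2C_1N^k]$.

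\begin{prop}\label{prop:patterns}
For an unbounded set of integers~$N$ we have
\[
 \sum_{1\le m\le N}\ \sum_{y\in I_N}\ \prod_{i=1}^{\nu}\Lambda(L_i(y,m))\gg N^{k+1}.
\]
\end{prop}

The main theorems of \cite{TZ} and~\cite{MTW} do not allow the
multipliers~$M_i$, so we give a proof from two results of~\cite{MTW}.
For a finitely supported function $f\colon\Z\to\mathbb R$, put
\[
 \|f\|_s^{2^s}=\sum_{y,h_1,\dots,h_s\in\Z}\ \prod_{\omega\in\{0,1\}^s}f(y+\omega\cdot h),
 \qquad \|f\|_{U^s(J)}=\frac{\|f1_J\|_s}{\|1_J\|_s}
\]
for an interval~$J$.

The first result is \cite[Proposition~3.1]{MTW}, which rests on work of
Peluse.  Applied to our polynomials in each order, it gives $s\ge2$ and
$\kappa>0$ with the following property.  Let $C$ be a large constant
and $J=[-CN^k,CN^k]$.  If $f_0,\dots,f_\nu$ are bounded by~$1$ and
supported on~$J$, then for each $1\le j\le\nu$,
\begin{equation}\label{eqn:gvn}
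 \sum_{1\le m\le N}\sum_{y\in\Z}f_0(y)\prod_{i=1}^\nu f_i(y+P_i(m))
 \ll N^{k+1}\bigl(N^{-1}+\|f_j\|_{U^s(J)}\bigr)^{\kappa}.
\end{equation}

The second is \cite[Proposition~4.6]{MTW}, which rests on work of Leng.
A \emph{Siegel zero of level~$w$} is a real zero
$\beta\ge1-1/(1000\log w)$ of the $L$-function of a primitive Dirichlet
character of conductor at most~$w$.  By the Landau--Page theorem there
is at most one of each level.  Put $W=\prod_{p\le w}p$, and let
$\Lambda_W$ be $W/\varphi(W)$ times the indicator function of the
integers prime to~$W$.  There is $c=c(s)>0$ such that, if no Siegel
zero of level~$w$ exists and
$\exp((\log\log T)^{1/c})\le w\le\exp((\log T)^{1/10})$, then
\begin{equation}\label{eqn:leng}
 \|\Lambda-\Lambda_W\|_{U^s([1,T])}\ll\exp(-(\log w)^c).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
There are arbitrarily large levels with no Siegel zero.  Indeed, if
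$\beta$ has level~$w_0$, then it also has level
$w_1=\exp(1/(1000(1-\beta)))\ge w_0$.  For $w$ slightly greater
than~$w_1$, a zero of level~$w$ would be larger than~$\beta$ and of
level~$w_1$, contrary to uniqueness.

Take such a~$w$, and put $N=\lceil\exp((\log w)^{10})\rceil$.  Put
$T=C_2N^k$, with the integer constant~$C_2$ chosen so that all the
values $L_i(y,m)$ in the sum lie in $[1,T]$.  Then \eqref{eqn:leng}
applies for large~$w$, and its right-hand side is smaller than any
fixed power of $1/\log N$.

We first replace $\Lambda$ by~$\Lambda_W$, one factor at a time.  The
error at the $j$th step is a sum as in~\eqref{eqn:gvn}, with
$f_0=1_{I_N}$ and
\[
 f_i(y)=(\lambda_i1_{[1,T]})(M_iy+\alpha_i).
\]
Here $\lambda_j=\Lambda-\Lambda_W$, and each other~$\lambda_i$ is
$\Lambda$ or~$\Lambda_W$.  These functions are $O(\log N)$, and are
supported where $|y|\ll N^k$.  Write $E=(\Lambda-\Lambda_W)1_{[1,T]}$.
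A change of variables gives
\[
 \|f_j\|_s=\|E\cdot1_{\alpha_j+M_j\Z}\|_s.
\]
The indicator of a residue class is an average of linear phase
functions.  For $s\ge2$, the usual extension of $\|\cdot\|_s$ to
complex functions is a norm, invariant under multiplication by such
phases.  Hence $\|f_j\|_s\le\|E\|_s$.  After dividing the~$f_i$ by a
multiple of $\log N$, we see from \eqref{eqn:gvn} and~\eqref{eqn:leng}
that the total error is $o(N^{k+1})$.

It remains to bound the sum with $\Lambda_W$ from below.  Fix~$m$.  By
Lemma~\ref{lem:forms}(1), no prime of~$S$ divides any $L_i(y,m)$.  A
prime $p\notin S$ does not divide~$M_0$, so it divides
$\prod_iL_i(y,m)$ for at most $\nu<p/2$ classes of~$y$ modulo~$p$.
Since $w=N^{o(1)}$, the fundamental lemma of the sieve
\cite[Theorem~2.5]{HR} shows that the number of $y\in I_N$ for which
this product is prime to~$W$ is
\[
 \gg N^k\prod_{p\le w,\ p\notin S}\Bigl(1-\frac{\nu}{p}\Bigr)\gg\frac{N^k}{(\log w)^{\nu}},
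\]
uniformly in~$m$.  Each such~$y$ has weight
$(W/\varphi(W))^\nu\gg(\log w)^\nu$.  Summing over~$m$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
For the integers~$N$ of Proposition~\ref{prop:patterns}, there are
$\gg N^{k+1}/(\log N)^\nu$ pairs $(y,m)$ for which every $L_i(y,m)$ is
a prime power.  If a prime divides both $y$ and $x=(1+M_0m)^k$, then
$L_1=\alpha_1x+M_1y$ is a power of that prime.  For each~$m$ this
happens for $O((\log N)^2)$ values of~$y$, and we discard these.

We are left with $\gg N^{k+1}/(\log N)^\nu$ distinct points
$u_0+My/x$ of height $O(N^k)$.  As $N$ varies these form a large set.
Since $x$ is a $k$th power, Lemma~\ref{lem:forms}(2) shows that a
ramified prime which is not fixed lies outside~$S$ and divides one of
the $\nu$ prime powers $L_i(y,m)$.
\end{proof}

\section{Global ramification for alternating groups}\label{sec:global}

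Theorem~\ref{thm:general} applies to each cover~$\pi_{a,b}$ with
$\nu=2$: we use part~(1) if one of the points above $\{0,\infty\}$ has
degree~$2$, and part~(2) otherwise.  So there are infinitely many
$A_n$-extensions of~$\Q$ with at most
\begin{equation}\label{eqn:bound}
 2+\#\Fix(\pi_{a,b})
\end{equation}
ramified primes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\equiv0\pmod4$, take $(a,b)=(1,n-1)$.  Then $(n-1)^*=1-n$ is a
square in~$\Q_p$ for every odd $p\mid n$, and in~$\Q_2$ if $8\mid n$.
By Proposition~\ref{prop:three}(1), the only possible fixed prime
is~$2$, and there is none when $8\mid n$.

If $n\equiv1\pmod4$, take the same $(a,b)$.  Then $n^*=n$ is a square
in~$\Q_p$ for every odd $p\mid n-1$, and in~$\Q_2$ if $n\equiv1\pmod8$.
By Proposition~\ref{prop:three}(2), the only possible fixed prime
is~$2$, and there is none when $n\equiv1\pmod8$.  In both these cases
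the result follows from~\eqref{eqn:bound}.

If $n\equiv2\pmod4$, apply Theorem~\ref{thm:general}(2) with $\nu=3$ to
the cover of Proposition~\ref{prop:four}.

If $n\equiv3\pmod4$ and $n=q_1+2q_2$, take $(a,b)=(2q_2,q_1)$.  By
quadratic reciprocity, for $p\nmid n$ the number~$n^*$ is a square
in~$\Q_p$ exactly when the Jacobi symbol $\left(\frac pn\right)$
is~$1$.  Moreover
\[
 \Bigl(\frac 2n\Bigr)\Bigl(\frac{q_1}n\Bigr)\Bigl(\frac{q_2}n\Bigr)
 =\Bigl(\frac{-q_1^2}n\Bigr)=-1.
\]
For $n\equiv7\pmod8$ the first symbol is~$1$, so exactly one of the
others is~$-1$, and there is at most one fixed prime.  For
$n\equiv3\pmod8$, parts (2) and~(3) of Proposition~\ref{prop:three}
show that the fixed primes lie in $\{q_1,q_2\}$, whether or not
$q_2=2$.  Again we conclude by~\eqref{eqn:bound}.

For $n\equiv0,1,2,6\pmod8$ the covers used have no fixed primes.  So
the ramified primes may be kept outside any finite set, and avoiding
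the primes $p\le n$ makes the ramification tame.
\end{proof}

The bound~\eqref{eqn:bound} also gives two primes for further values
of~$n$.

\begin{example}
Let $n=2m$, where $m>1$ and every prime factor of~$m$ is $1$
modulo~$4$.  Then $(n-1)^*=n-1$ is $1$ modulo~$8$, and is $-1$ modulo
each $p\mid m$.  So $\pi_{1,n-1}$ has no fixed primes, and
$r(A_n)\le2$.  This covers $n=10,26,34,50,\dots$.
\end{example}

\begin{example}
For $n=11$, $19$ and~$27$, take $(a,b)=(2,9)$, $(2,17)$ and $(26,1)$
respectively.  We have $-11\equiv1\pmod3$, $-19\equiv7^2\pmod{17}$ and
$-27\equiv5^2\pmod{13}$.  So there are no fixed primes, and
$r(A_n)\le2$ in each case.
\end{example}

\begin{rmk}
For $8\mid n$, formula~\eqref{eqn:disc} shows that the branch point
of~$\pi_{1,n-1}$ above $t=0$ has residue field $\Q(\sqrt{1-n})$.
Putting $x=1$ in Lemma~\ref{lem:forms}, we see that $r(A_n)=1$ would
follow if the irreducible quadratic polynomial $F_g(1,y)$ took a prime
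value at some integer~$y$ outside a thin set.  The Bateman--Horn
conjecture predicts this, but we cannot prove it.
\end{rmk}

\end{document}
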